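\documentclass{amsproc}

\usepackage[arrow, matrix]{xy}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\PSh}[1]{\widehat{#1}}
\newcommand{\id}{\textnormal{id}}
\newcommand{\Cell}{\textnormal{Cell}}
\newcommand{\DFib}{\textnormal{DFib}}
\newcommand{\col}{\textnormal{col}}
\newcommand{\CAT}{\textnormal{CAT}}
\newcommand{\Set}{\textnormal{Set}}
\newcommand{\iso}{\cong}
\newcommand{\ladj}{\dashv}
\newcommand{\To}{\Rightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cocomplete presheaves without density}
\author{Claude}
\date{Autonomous unpublished manuscript}

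\begin{abstract}
Weber's theorem that suitable right 2-adjoints preserve cocomplete
objects, which is the source of cocomplete presheaves for 2-toposes,
is given a short proof from the definitions. Two of its hypotheses,
on dense sub-2-categories and on the size of lax pullbacks, are shown
to be unnecessary. A brief verification that each 2-topos carries
a good yoneda structure is included.
\end{abstract}

\maketitle

\section{Introduction}

Street and Walters \cite{SW78} showed that a theory of size and of
weighted colimits can be developed in any 2-category that has
a \emph{yoneda structure}. Building on work of Street
\cite{Str74a} \cite{Str80}, Weber \cite{Web06} defined
\emph{2-toposes}, showed that each has a yoneda structure of a
particularly good kind, and asked when the presheaf objects of
this structure are cocomplete.

His main result on this question is theorem 7.3 of
\cite{Web06}.\footnote{All numbers and comments refer to the 2006
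preprint. We have not compared it with the journal version.}
It concerns a 2-adjunction $E \ladj S$ between 2-categories with good
yoneda structures, where $E$ preserves pullbacks, opfibrations, small
objects and admissible objects, and $S$ preserves admissible objects.
Under two further hypotheses, one providing a dense sub-2-category
and the other bounding the size of lax pullbacks, it says that
$S$ preserves admissible cocomplete objects.
The proof given there rewrites weighted colimits as conical ones,
uses the adjoint characterisation of opfibrations to trade lax
pullbacks for pullbacks, and checks the result on the dense
sub-2-category.

In this paper the theorem is proved without the two further hypotheses
and without those reductions. An admissible object is cocomplete just
when maps into it from small objects have pointwise left extensions
along all maps to admissible objects. So to extend $f:C \to SA$ along
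$g$, we extend its transpose along $Eg$ and transpose back.
The only question is whether the result is pointwise, since
$E$ need not preserve lax pullbacks. However a lax pullback is
built from a coreflection, an opfibration and a pullback, and $E$
preserves all three. One opcartesian lift then shows that $E(g/b)$
serves as well as $Eg/Eb$ for testing pointwiseness.
This argument also avoids a size problem in the original proof,
which is explained in remark(\ref{rem:compare}).

The ingredients have well known antecedents.
Lemma(\ref{lem:key}) is a variant of Street's observation
\cite{Str74b} that pointwise left extensions along an opfibration
can be tested on pullbacks. It belongs to the theory of exact squares,
which is due to Guitart \cite{Gui80} and is developed 2-categorically in
\cite{Web15} and \cite{RV15}. The latter shows in particular that the
product of a comma square with a fixed object is exact.
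The idea that a 2-functor may preserve lax pullbacks up to an adjoint
is present in Weber's work on familial 2-functors \cite{Web07}.
Koudenburg \cite{Kou24} shows that transposition preserves left Kan
cells for functors between augmented virtual double categories, and
he and Arkor and McDermott \cite{AM26} study cocomplete presheaves
in double categorical settings. Our contribution is
proposition(\ref{prop:transpose}), together with the observation
that it suffices for Weber's theorem.
We know of no other proof of that theorem than the original one.

Section(\ref{sec:prelim}) contains the part of the argument that
is independent of size, and section(\ref{sec:yon}) expresses
cocompleteness in terms of left extensions.
In section(\ref{sec:2topos}) we give a short proof of the other
principal result of \cite{Web06}, that a 2-topos has a good yoneda
structure. The main theorem, whose proof does not use
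section(\ref{sec:2topos}), is theorem(\ref{thm:main}) of
section(\ref{sec:coco}). Earlier results are cited for credit and
in the closing remark and example; none is used in a proof.

All 2-categories are finitely complete, and all limits and
2-adjunctions are strict. Horizontal composition is denoted by
juxtaposition and vertical composition by a dot. We write $\Cell(f,g)$
for the set of 2-cells $f \To g$. By \emph{interchange} we mean the
equation $g\eta \cdot \theta z = \theta z' \cdot f\eta$, which holds for
$\theta:f \To g$ and $\eta:z \To z'$ whenever the composites are defined.

\section{2-categorical preliminaries}\label{sec:prelim}

\subsection{Lax pullbacks and opfibrations}
Let $g:C \to B$ and $b:X \to B$ be maps in a 2-category $\ca K$.
We denote their lax pullback by
\[ \xymatrix{{g/b} \ar[r]^-{q_b} \ar[d]_{p_b}
\ar@{}[dr]|{\overset{\lambda_b}{\Longrightarrow}} & X \ar[d]^{b} \\
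C \ar[r]_-{g} & B} \]
Thus a map $T \to g/b$ is a triple $(c,\beta,x)$ with $c:T \to C$,
$x:T \to X$ and $\beta:gc \To bx$. A 2-cell
$(c,\beta,x) \To (c',\beta',x')$ is a pair
$(\gamma:c \To c',\,\xi:x \To x')$ with
$\beta' \cdot g\gamma = b\xi \cdot \beta$.
Maps and 2-cells into a pullback are likewise written as pairs.
When $b=1_B$ we write $g/B$ and omit the subscripts.

Given $q:P \to B$, a 2-cell $\ell$ between maps $T \to P$ is
\emph{opcartesian} when, for every $z:T' \to T$, the arrow $\ell z$ is
opcartesian for the functor $\ca K(T',q)$.
The map $q$ is an \emph{opfibration} when for every $e:T \to P$, each
2-cell out of $qe$ is $q\ell$ for some opcartesian $\ell$ out of $e$.
By a \emph{coreflection} $(u,p,\eps)$ of $P$ onto $C$ we mean maps
$u:C \to P$ and $p:P \to C$ and a 2-cell $\eps:up \To 1_P$ with
\[ pu=1_C, \qquad p\eps=\id, \qquad \eps u=\id. \]
Every 2-functor preserves coreflections.
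The following facts are standard \cite{Str74b}.

\begin{lemma}\label{lem:comma}
Let $p,q,\lambda$ be the data of the lax pullback $g/B$.
\begin{enumerate}
\item There is a coreflection $(u,p,\eps)$ of $g/B$ onto $C$ with
$qu=g$ and $q\eps=\lambda$.
\item The map $q$ is an opfibration.
\item For $b:X \to B$, the maps $s=(p_b,\lambda_b,bq_b)$ and $q_b$
exhibit $g/b$ as the pullback of $q$ and $b$. Moreover $ps=p_b$ and
$q\eps s=\lambda_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) take $u=(1_C,\id,g)$ and $\eps=(\id,\lambda)$.
For (2) lift $\beta:x \To x'$ to
$(\id,\beta):(c,\alpha,x) \To (c,\beta\cdot\alpha,x')$.
A 2-cell $(\gamma,\delta\cdot\beta)$ out of $(c,\alpha,x)$ factors
through this lift by exactly one 2-cell over $\delta$, namely
$(\gamma,\delta)$, and precomposition preserves lifts of this form.
Statement (3) is read off from the description of maps and 2-cells
into $g/b$.
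\end{proof}

\subsection{Left extensions and left liftings}
Consider $f:C \to A$, $g:C \to B$, $k:B \to A$ and $\phi:f \To kg$.
The 2-cell $\phi$ exhibits
\begin{itemize}
\item $k$ as a \emph{left extension} of $f$ along $g$, when
$\theta \mapsto \theta g \cdot \phi$ is a bijection
$\Cell(k,h) \to \Cell(f,hg)$ for all $h:B \to A$;
\item $k$ as a \emph{pointwise left extension} of $f$ along $g$, when
\[ \phi_{b,a} : \Cell(kb,a) \to \Cell(fp_b,aq_b), \qquad
\theta \mapsto \theta q_b \cdot k\lambda_b \cdot \phi p_b \]
is a bijection for all $b:X \to B$ and $a:X \to A$;
\item $g$ as an \emph{absolute left lifting} of $f$ along $k$, when
$\theta \mapsto k\theta \cdot \phi c$ is a bijection
$\Cell(gc,b) \to \Cell(fc,kb)$ for all $c:X \to C$ and $b:X \to B$.
\end{itemize}

\begin{lemma}\label{lem:ple}
\cite{Str74b}
Pointwise left extensions are left extensions.
\end{lemma}
\begin{proof}
With $u$ and $\eps$ as in lemma(\ref{lem:comma}), whiskering with $u$
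is a bijection $\Cell(fp,hq) \to \Cell(f,hg)$. Indeed
$(h\lambda\cdot\psi p)u=\psi$ for $\psi:f \To hg$, and interchange with
$\eps$ gives $h\lambda\cdot\theta up=\theta$ for $\theta:fp \To hq$.
Composing $\phi_{1_B,h}$ with this bijection gives
$\theta \mapsto \theta g\cdot\phi$.
\end{proof}

\subsection{Transposing left extensions}
We now show that the structure listed in lemma(\ref{lem:comma})
is all that one needs in order to test pointwiseness.

\begin{lemma}\label{lem:key}
Let $(u,p,\eps)$ be a coreflection of $P$ onto $C$, let $q:P \to B$ be
an opfibration, and put $g=qu$. Given $b:X \to B$, let $s:Q \to P$ and
$t:Q \to X$ exhibit $Q$ as the pullback of $q$ and $b$. Denote the data of
$g/b$ by $p',q',\lambda'$, and put
\[ j=(ps,\,q\eps s,\,t) : Q \to g/b. \]
Then for all $f:C \to A$ and $a:X \to A$, whiskering with $j$ is a bijection
\[ \Cell(fp',aq') \to \Cell(fps,at). \]
\end{lemma}
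\begin{proof}
Choose an opcartesian $\ell:up' \To e$ over $\lambda':qup' \To bq'$,
and put
\[ r=(e,q'):g/b \to Q, \qquad \gamma=p\ell:p' \To pe. \]
Interchange and $\eps u=\id$ give $\ell=\eps e\cdot u\gamma$, whence
$\lambda'=q\eps e\cdot g\gamma$. As $jr=(pe,q\eps e,q')$, this says
that $(\gamma,\id)$ is a 2-cell $1 \To jr$. For any $\theta:fp' \To aq'$,
interchange with this 2-cell gives
\begin{equation}\label{eq:one}
\theta jr \cdot f\gamma = \theta.
\end{equation}

The opcartesian 2-cell $\ell j$ and the 2-cell $\eps s$ both have domain
$ups$ and lie over $\lambda'j=q\eps s$. So $\eps s=\sigma\cdot\ell j$
for some $\sigma:ej \To s$ with $q\sigma=\id$, and applying $p$ gives
$p\sigma\cdot\gamma j=\id$. Now $(\sigma,\id)$ is a 2-cell $rj \To 1$.
For any $\psi:fps \To at$, interchange with this 2-cell gives
$\psi rj=\psi\cdot fp\sigma$, and so
\begin{equation}\label{eq:two}
(\psi r\cdot f\gamma)j = \psi\cdot f(p\sigma\cdot\gamma j) = \psi.
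\end{equation}
By (\ref{eq:one}) and (\ref{eq:two}), $\psi \mapsto \psi r\cdot f\gamma$
is inverse to whiskering with $j$.
\end{proof}

For a 2-adjunction $E \ladj S$ with $E:\ca B \to \ca A$, we use a tilde
for the transposition isomorphisms $\ca B(X,SA) \iso \ca A(EX,A)$.

\begin{proposition}\label{prop:transpose}
Suppose that $E$ preserves pullbacks and opfibrations, and let
$f:C \to SA$, $g:C \to B$, $k:B \to SA$ and $\phi:f \To kg$ be in $\ca B$.
If $\tilde\phi$ exhibits $\tilde k$ as a pointwise left extension of
$\tilde f$ along $Eg$, then $\phi$ exhibits $k$ as a pointwise left
extension of $f$ along $g$.
\end{proposition}
\begin{proof}
Fix $b:X \to B$ and $a:X \to SA$. Applying $E$ to the coreflection,
opfibration and pullback of lemma(\ref{lem:comma}) produces an instance
of lemma(\ref{lem:key}) in $\ca A$, in which
\[ j=(Ep_b,E\lambda_b,Eq_b) : E(g/b) \to Eg/Eb. \]
For $\theta:kb \To a$, the transpose of $\phi_{b,a}(\theta)$ is
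\[ \tilde\theta\,Eq_b \cdot \tilde k\,E\lambda_b \cdot \tilde\phi\,Ep_b
= \big(\tilde\phi_{Eb,\tilde a}(\tilde\theta)\big)j. \]
Transposition, $\tilde\phi_{Eb,\tilde a}$ and whiskering with $j$ are all
bijections, and hence so is $\phi_{b,a}$.
\end{proof}

\section{Yoneda structures and cocompleteness}\label{sec:yon}

The two definitions which follow are those of \cite{Web06}.

\begin{definition}\label{def:yon}
A \emph{good yoneda structure} on $\ca K$ specifies a class of
\emph{admissible} maps, such that $fu$ is admissible whenever $f$ is.
An object is admissible when its identity is, and then so is every map
into it. The structure also specifies an admissible map
$y_C:C \to \PSh C$ for each admissible $C$; and for each admissible
$f:C \to A$ with $C$ admissible, a map $A(f,1):A \to \PSh C$ and a 2-cell
$\chi^f:y_C \To A(f,1)f$. For all such $C$ and $f$ one requires:
\begin{enumerate}
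\item[(Y1)] $\chi^f$ exhibits $f$ as an absolute left lifting of $y_C$
along $A(f,1)$.
\item[(Y2)] Any $\omega:y_C \To wf$ which exhibits $f$ as an absolute
left lifting of $y_C$ along $w$, also exhibits $w$ as a pointwise left
extension of $y_C$ along $f$.
\end{enumerate}
\end{definition}

\begin{definition}
An object $C$ is \emph{small} when $C$ and $\PSh C$ are admissible.
Let $C$ be small, $M$ and $f:C \to A$ be admissible, and $i:M \to \PSh C$.
A \emph{colimit} $\col(i,f):M \to A$ is an admissible absolute left lifting
of $i$ along $A(f,1)$. The object $A$ is \emph{cocomplete} when all such
colimits exist. The yoneda structure has \emph{cocomplete presheaves} when
$\PSh C$ is cocomplete for all small $C$.
\end{definition}

The relation between colimits and left extensions goes back to
\cite{SW78}. In the following form it is essentially lemma 3.9(2)
of \cite{Web06}.

\begin{lemma}\label{lem:dict}
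Let $C$, $f:C \to A$ and $g:C \to B$ be admissible, and write $y=y_C$ and
$n=A(f,1)$. Let $\omega:y \To wg$ exhibit $g$ as an absolute left lifting
along $w$. For each $k:B \to A$ the equation
\[ n\phi\cdot\chi^f = \eta g\cdot\omega \]
defines a bijection between 2-cells $\phi:f \To kg$ and 2-cells
$\eta:w \To nk$. Moreover $\phi$ exhibits $k$ as a pointwise left extension
of $f$ along $g$ iff $\eta$ exhibits $k$ as an absolute left lifting of
$w$ along $n$.
\end{lemma}
\begin{proof}
Each side of the equation is a bijection onto $\Cell(y,nkg)$: the left by
(Y1), and the right by (Y2) and lemma(\ref{lem:ple}).
For $b:X \to B$ and $a:X \to A$ consider
\[ \xymatrix@C=7em{
{\Cell(kb,a)} \ar[r]^-{\theta\,\mapsto\,n\theta\cdot\eta b}
\ar[d]_{\phi_{b,a}} & {\Cell(wb,na)} \ar[d]^{\omega_{b,na}} \\
{\Cell(fp_b,aq_b)} \ar[r]_-{\psi\,\mapsto\,n\psi\cdot\chi^fp_b}
& {\Cell(yp_b,naq_b)}} \]
By interchange and the defining equation, both paths send $\theta$ to
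$n\theta q_b\cdot nk\lambda_b\cdot(\eta g\cdot\omega)p_b$.
The bottom function is bijective by (Y1) and the right one by (Y2).
So the left one is bijective iff the top one is.
\end{proof}

\begin{proposition}\label{prop:coco}
An admissible object $A$ is cocomplete iff for all small $C$ and
admissible $B$, every $f:C \to A$ has a pointwise left extension along
every $g:C \to B$.
\end{proposition}
\begin{proof}
All maps into $A$ or $B$ are admissible. If $A$ is cocomplete, then
$\col(B(g,1),f)$ is the required extension by lemma(\ref{lem:dict})
with $\omega=\chi^g$. Conversely let $C$ be small, so that $\PSh C$ is
admissible and $f:C \to A$ has a pointwise left extension $k$ along $y_C$.
By lemma(\ref{lem:dict}) with $g=y_C$, $w=1$ and $\omega=\id$, some
$\eta$ exhibits $k$ as an absolute left lifting of $1_{\PSh C}$ along
$A(f,1)$. Then $\eta i$ exhibits $ki$ as $\col(i,f)$ for every $i$.
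\end{proof}

\section{The yoneda structure of a 2-topos}\label{sec:2topos}

The construction in this section is Street's \cite{Str74a} \cite{Str80},
and the result is corollary 5.4 of \cite{Web06}. We shorten the
verification by identifying the generic discrete fibration with a lax
pullback, as in proposition 5.2 of that paper, and then reading off both
axioms. The second axiom comes from the density of $y_A$, a property
that is also central to the treatment in \cite{Kou24}.

For a span $R$ from $A$ to $B$ and maps $a:T \to A$ and $b:T \to B$,
let $R(a,b)$ be the set of maps $e:T \to R$ over $a$ and $b$.
By the ordinary yoneda lemma, a map of spans is the same as a family of
functions $R(a,b) \to R'(a,b)$ that commutes with precomposition by maps
into $T$. The span $R$ is a \emph{discrete fibration} when each
$\ca K(T,-)$ sends it to a 2-sided discrete fibration of categories.
Unique lifting then makes $R(a,b)$ contravariant in $a$ and covariant in
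$b$, and we write $\alpha^*e$ and $\beta_*e$ for the actions of 2-cells.
Since lifts are unique, these actions commute with precomposition and
with maps of spans. For example $f/g$ is a discrete fibration with
$(f/g)(a,b)=\Cell(fa,gb)$, on which 2-cells act by composition.
The categories $\DFib(A,B)$ of discrete fibrations are pseudo functorial
in $A$ and $B$, with maps acting by pullback and 2-cells by lifting.

\begin{definition}
\cite{Web06}
A \emph{2-topos} is a finitely complete cartesian closed 2-category
$\ca K$ with
\begin{enumerate}
\item an involutive 2-functor
$(-)^{\circ}:\ca K^{\textnormal{co}} \to \ca K$ and pseudo natural
equivalences $\DFib(A \times B,C) \simeq \DFib(A,B^{\circ} \times C)$;
\item an object $\Omega$ and $\tau \in \DFib(1,\Omega)$ such that the
functors $\ca K(A,\Omega) \to \DFib(1,A)$ given by pulling back $\tau$
are fully faithful.
\end{enumerate}
\end{definition}

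In a 2-topos put $\PSh A=[A^{\circ},\Omega]$. The composites
\[ G : \ca K(B,\PSh A) \iso \ca K(A^{\circ} \times B,\Omega)
\to \DFib(1,A^{\circ} \times B) \simeq \DFib(A,B) \]
are fully faithful and pseudo natural in $A$ and $B$, and we shall use
nothing else about them. Call $f:A \to B$ admissible when
$f/B \iso G(n)$ for some $n:B \to \PSh A$. In that case choose such an
isomorphism and write $B(f,1)$ for $n$.
For admissible $A$ put $y_A=A(1_A,1)$.

\begin{lemma}\label{lem:generic}
Let $A$ be admissible and $y=y_A$.
\begin{enumerate}
\item There are isomorphisms $G(h) \iso y/h$ natural in $h:X \to \PSh A$.
\item The identity 2-cell exhibits $1_{\PSh A}$ as a pointwise left
extension of $y$ along $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Let $R=G(1_{\PSh A})$. Pseudo naturality identifies $G(h)$ with the
pullback of $R$ along $h$. Thus $G(h)(a,x)=R(a,hx)$, and $G(\theta)$ acts
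as $(\theta x)_*$. Let $e_0 \in R(1_A,y)$ correspond to the identity 2-cell
under $A/A \iso G(y)$. We claim that for $a:X \to A$ and $h:X \to \PSh A$,
\[ \Cell(ya,h) \to R(a,h), \qquad \theta \mapsto \theta_*(e_0a) \]
is a bijection. Since $G$ is fully faithful and $G(ya) \iso 1_A/a$, the
2-cells $\theta$ correspond to maps of spans $m:1_A/a \to G(h)$, and
$\theta_*(e_0a)=m(\id_a)$. Any such $m$ satisfies
\[ m(\alpha)=\alpha^*\big(m(\id_a)x\big)
\qquad \textnormal{for } \alpha:a' \To ax, \]
and this formula defines a map of spans with any prescribed value
$m(\id_a) \in R(a,h)$. This proves the claim. The bijections commute with
precomposition, so they form an isomorphism $y/\PSh A \iso R$, which we
pull back along $h$.

(2): Maps of spans $y/h \to y/k$ are the same as 2-cells $yp_h \To kq_h$,
and the one induced by $\theta:h \To k$ is $\theta q_h\cdot\lambda_h$.
By (1) and the full faithfulness of $G$, the function
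$\theta \mapsto \theta q_h\cdot\lambda_h$ is therefore bijective.
\end{proof}

For $A$ and $f:A \to B$ admissible and $n=B(f,1)$, we now have
$f/B \iso G(n) \iso y_A/n$. Define $\chi^f:y_A \To nf$ to be the image of
$\id_f \in (f/B)(1_A,f)$.

\begin{theorem}\label{thm:2topos}
These data form a good yoneda structure on the 2-topos $\ca K$.
\end{theorem}
\begin{proof}
If $f$ is admissible then so is $fu$, because $fu/B$ is the pullback of
$f/B$ along $u$ and $G$ is pseudo natural in $A$. The map $y=y_A$ is
admissible because $y/\PSh A \iso G(1_{\PSh A})$.

The isomorphism $f/B \iso y/n$ consists of bijections
$\Cell(fa,b) \to \Cell(ya,nb)$. They send $\theta=\theta_*(\id_fa)$ to
$\theta_*(\chi^fa)=n\theta\cdot\chi^fa$, and this is (Y1).

For (Y2) let $\omega:y \To wf$ be an absolute left lifting and
$b:X \to B$. Then
\[ (p_b,\,w\lambda_b\cdot\omega p_b,\,q_b) : f/b \to y/wb \]
is bijective on maps out of every $T$, and so is an isomorphism.
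For $h:X \to \PSh A$, the function $\omega_{b,h}$ is the bijection
$\id_{wb,h}$ of lemma(\ref{lem:generic})(2) followed by whiskering
with this isomorphism.
\end{proof}

\section{Cocomplete presheaves}\label{sec:coco}

\begin{theorem}\label{thm:main}
Let $\ca A$ and $\ca B$ be finitely complete 2-categories with good yoneda
structures, and let $S:\ca A \to \ca B$ have a left 2-adjoint $E$ which
preserves small objects, admissible objects, pullbacks and opfibrations.
If $A \in \ca A$ is admissible and cocomplete and $SA$ is admissible,
then $SA$ is cocomplete. In particular if $S$ preserves admissible objects,
then it preserves admissible cocomplete objects.
\end{theorem}
\begin{proof}
Let $f:C \to SA$ and $g:C \to B$, with $C$ small and $B$ admissible.
Then $EC$ is small and $EB$ is admissible, so $\tilde f:EC \to A$ has a
pointwise left extension along $Eg$ by proposition(\ref{prop:coco}).
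Its transpose is a pointwise left extension of $f$ along $g$ by
proposition(\ref{prop:transpose}). Hence $SA$ is cocomplete by
proposition(\ref{prop:coco}).
\end{proof}

\begin{remark}\label{rem:compare}
Theorem 7.3 of \cite{Web06} is the last assertion of
theorem(\ref{thm:main}) under two extra hypotheses: that $\ca B$ has a dense
sub-2-category of admissible objects, and that in $\ca A$ the lax pullback
of two maps with small domains and admissible codomain is small.
The proof there obtains $\col(i,f)$, for $i:M \to \PSh C$, from a left
extension along $E(y_C/i) \to EM$, and for this it asserts that $E(y_C/i)$
is small. That can fail, since $M$ is only admissible. The identity
adjunction on $\CAT$, with its usual yoneda structure, satisfies all the
hypotheses; but for $C=1$ and $i=1_{\Set}$ the category $y_C/i$ is that of
pointed sets, which is not small by \cite{FS95}. In the proof above the
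extension is taken along a map out of $EC$. Lax pullbacks occur only in
checking a universal property, so their size plays no role.
\end{remark}

\begin{corollary}\label{cor:psh}
Let $\ca K$ be a 2-topos in which $\Omega$ is admissible and cocomplete.
Suppose that for each small $A$, the 2-functor $(-) \times A^{\circ}$
preserves small objects and admissible objects. Then $\ca K$ has
cocomplete presheaves.
\end{corollary}
\begin{proof}
The 2-functor $(-) \times A^{\circ}$ preserves pullbacks. It preserves
opfibrations because, if $\ell$ is an opcartesian lift of $\beta$ for $q$,
then $(\ell,\zeta)$ is an opcartesian lift of $(\beta,\zeta)$ for
$q \times A^{\circ}$. Its right 2-adjoint sends $\Omega$ to $\PSh A$, which
is admissible when $A$ is small. So theorem(\ref{thm:main}) applies.
\end{proof}

\begin{example}
Let $\mathbb C$ be a small category. The 2-category
$[\mathbb C^{\textnormal{op}},\CAT]$ is a 2-topos with $\Omega=S(\Set)$,
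where $S(Z)(c)=[(\mathbb C/c)^{\textnormal{op}},Z]$. The left 2-adjoint of
$S$ is a Grothendieck construction. By examples 6.5 and 7.4 of \cite{Web06},
smallness and admissibility are determined componentwise, and this
2-adjunction has the preservation properties required in
theorem(\ref{thm:main}). Thus $\Omega$ is admissible and cocomplete, and by
corollary(\ref{cor:psh}) so is $\PSh A$ for every small $A$.
When $\mathbb C$ is the globe category, this recovers the cocompleteness
of the globular category of higher spans of sets.
\end{example}

\end{document}
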